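# A short elementary proof of the Shmerkin–Wu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Furstenberg's intersection conjecture, a theorem of Shmerkin and Wu, by an induction on the moments of a weight function on finitely many rectangles. The induction uses only the inequality of arithmetic and geometric means and the equidistribution of an irrational rotation. It gives the strong form of the theorem, for upper box dimension and uniformly in the line.

## 1. Introduction

Write $\dim$ for Hausdorff dimension and $\overline{\dim}_{\mathrm B}$ for upper box dimension. Let $a,b\ge 2$ be integers such that $u=\log a/\log b$ is irrational. Let $A,B\subset[0,1]$ be closed sets, forward invariant under $x\mapsto ax \bmod 1$ and $x\mapsto bx\bmod 1$ respectively. Put $C=A\times B$.

**Theorem (Shmerkin, Wu).** *For every line $L$ not parallel to a coordinate axis,*
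$$\dim (C\cap L)\le \overline{\dim}_{\mathrm B}(C\cap L)\le \max\{\dim C,1\}-1 .$$
*More precisely, if $\sigma>\max\{\dim C,1\}-1$, then $C\cap L$ can be covered by $O(\delta^{-\sigma})$ balls of radius $\delta\in(0,1)$. The constant is uniform over lines whose slopes lie in a compact subset of $\mathbb R\setminus\{0\}$.*

### Previous proofs

Furstenberg [5] conjectured the Hausdorff dimension bound. It was proved independently, and for box dimension, by Shmerkin [9] and Wu [11]. The uniform statement is in [9]. Shmerkin's proof rests on an inverse theorem for $L^q$ norms of convolutions, which draws on Bourgain's work in additive combinatorics. Wu's proof uses Furstenberg's CP-chains and Sinai's factor theorem. Yu [12] adapted Wu's method to give a more elementary, quantitative proof when $\dim C<1$.

The simplest complete proof known to me is Austin's [1], which gives the Hausdorff dimension bound; see [10] for a recent account of the subject. Austin starts from the main technical result of [5], its Theorem 9, which produces an ergodic measure on large slices. He then applies the Kolmogorov–Sinai theorem, the absolute and relative Shannon–McMillan–Breiman theorems, and a generalized Marstrand slicing theorem.

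### What is new

The theorem is known, and the contribution is the proof. It uses none of the tools just listed, and it involves no invariant measures or entropy. The new step is the Proposition in Section 3. Apart from Fekete's lemma on submultiplicative sequences, only two textbook facts are quoted.

* **The product inequality** [3, Product formula 7.2]. For nonempty compact sets, $\dim A+\dim B\le\dim(A\times B)$.
* **Weyl's theorem.** If $\theta$ is irrational and $S$ is a step function on $\mathbb T=\mathbb R/\mathbb Z$, then $\frac1k\sum_{j<k}S(t-j\theta)\to\int S$ uniformly in $t$.

The idea is to put positive weights on the small rectangles that meet $C$, so that every line sees total weight at most $1$. If no weight is very small, then no line meets many rectangles. So we look for weights with small negative moments. For a single slope, a weight is easily improved so that it controls one more moment, at the right cost on average over slopes. We multiply these improved weights along $k$ successive magnifications. Equidistribution then gives every initial slope at most about the average cost. Moreover, only $O(k)$ different products arise, so their minimum serves all slopes at once at negligible extra cost. This closes an induction on the order of the moment.

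Several ingredients have precedents. The magnification dynamics is Furstenberg's [5]. Iterating a one-scale estimate along an equidistributed orbit is the method of [8, 7, 6] for sumsets and convolutions. Counting pairs of points by the slope between them is central in [1]. The $O(k)$ count is a finite form of the fact that rotations have zero entropy, which is used in [11] and [1]. We use it in the manner of Bowen's entropy inequality for factors [2]. Letting the order of a moment tend to infinity follows [9]. The condition on the weights is a form of Kraft's inequality from coding theory.

## 2. Cells

We may assume that $A$ and $B$ are nonempty. Given $\sigma$ as in the theorem, fix $s$ with
$$\max\{\dim C,1\}<s<\sigma+1 .$$
By the product inequality, $s=\alpha+\beta$ for some $\alpha>\dim A$ and $\beta>\dim B$. In Sections 2 and 3, constants in $O(\cdot)$ depend only on $a,b,A,B,\alpha,\beta$.

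Add the points $0$ and $1$ to both $A$ and $B$. This does not change their dimensions. An *$a$-adic interval* is a closed interval $I=[ja^{-n},(j+1)a^{-n}]\subset[0,1]$, with $j,n\ge0$ integers. Invariance gives:
$$\text{the increasing affine bijection } I\to[0,1]\text{ maps }A\cap I\text{ into }A. \tag{1}$$
The same holds for $B$ and $b$-adic intervals.

A *grid rectangle* $Q$ is the product of an $a$-adic and a $b$-adic interval. Let $\varphi_Q:\mathbb R^2\to\mathbb R^2$ be the product of the two corresponding affine maps. Thus $\varphi_Q(Q)=[0,1]^2$ and $\varphi_Q(C\cap Q)\subset C$.

Identify $\mathbb T$ with $[0,1)$. For $t\in[0,1)$, a *$t$-line* is a line of slope $b^t$. For $n\ge 1$, let $m_n(t)\ge0$ be the integer $m$ for which $t+m-nu\in[0,1)$. For fixed $n$, this is a step function of $t$ with two values, and $b^{-m_n(t)}$ is within a factor $b$ of $a^{-n}$. Define:

* $\mathcal Q_n(t)$, the set of grid rectangles of size $a^{-n}\times b^{-m_n(t)}$ that meet $C$;
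* $\mathcal Q_n=\bigcup_t\mathcal Q_n(t)$, whose members we call *cells*;
* for a $t$-line $L$, the set $\mathcal Q_n(L)$ of cells in $\mathcal Q_n(t)$ that meet $L$. These cells cover $C\cap L$.

Put $t'=t-nu\bmod 1$. For $Q\in\mathcal Q_n(t)$, the map $\varphi_Q$ takes $t$-lines to $t'$-lines. Also $m_{n+n'}(t)=m_n(t)+m_{n'}(t')$. This gives the following rule.

> **Zoom rule.** Each $R\in\mathcal Q_{n+n'}(t)$ lies in a unique $Q\in\mathcal Q_n(t)$, and $\varphi_Q(R)\in\mathcal Q_{n'}(t')$. If $R\in\mathcal Q_{n+n'}(L)$ for a $t$-line $L$, then $Q\in\mathcal Q_n(L)$ and $\varphi_Q(R)\in\mathcal Q_{n'}(\varphi_Q L)$.

We need two routine counts. The first is essentially Furstenberg's observation [4, Proposition III.1] that invariant sets have equal Hausdorff and box dimensions.

**Lemma 1.** *An interval of length $ra^{-n}$, with $r\ge1$, meets $O(r^\alpha)$ of those $a$-adic intervals of length $a^{-n}$ that meet $A$. The same holds with $B,b,\beta$ in place of $A,a,\alpha$.*

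*Proof.* Let $\nu(l)$ be the least number of $a$-adic intervals of length $a^{-l}$ needed to cover $A$. At most $3\nu(l)$ such intervals meet $A$. Since $A$ is compact and $\dim A<\alpha$, it has a finite cover by $a$-adic intervals of lengths $a^{-l_i}$ with $\sum_i a^{-l_i\alpha}<1$. By (1), $\nu(l)\le\sum_i\nu(l-l_i)$ for $l\ge\max l_i$. Hence $\nu(l)=O(a^{l\alpha})$ by induction.

Now take $l=\min\{n,\lceil\log_a r\rceil\}$. The given interval meets at most three $a$-adic intervals of length $a^{l-n}$. By (1), each of them contains at most $3\nu(l)=O(r^\alpha)$ of the intervals being counted. ∎

For $Q\in\mathcal Q_n$, let $d_t(Q)\ge1$ be the number of cells $Q'\in\mathcal Q_n$ such that some $t$-line meets both $Q$ and $Q'$.

**Lemma 2.** *The function $t\mapsto d_t(Q)$ is a step function, and*
$$\int_0^1 d_t(Q)\,dt\le K a^{n(s-1)},$$
*where $K$ is independent of $n$ and $Q$.*

*Proof.* For $Q'\in\mathcal Q_n$, put $r=1+a^n\operatorname{dist}(Q,Q')\in[1,3a^n]$. Some $t$-line meets both cells exactly when the line $y=b^tx$ meets the rectangle $Q'-Q$. This rectangle has diameter $O(a^{-n})$ and distance $(r-1)a^{-n}$ from the origin. So the relevant $t$ form an interval, possibly empty, of length $O(1/r)$.

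By Lemma 1 in each coordinate, there are $O(2^{is})$ cells $Q'$ with $2^i\le r<2^{i+1}$. Since $s>1$, the integral is at most
$$\sum_{1\le 2^i\le 3a^n}O\big(2^{is}2^{-i}\big)=O\big(a^{n(s-1)}\big). \qquad ∎$$

## 3. The induction

A *weight of level $n$* is a function $w:\mathcal Q_n\to(0,\infty)$ such that
$$\sum_{Q\in\mathcal Q_n(L)}w(Q)\le1\qquad\text{for every } t\in[0,1)\text{ and every } t\text{-line }L .$$
For example, the constant $1/\#\mathcal Q_n$ is a weight. For integers $q\ge0$, define
$$M_q(n)=\inf_w\sum_{Q\in\mathcal Q_n}w(Q)^{-q},\qquad p(q)=\liminf_{n\to\infty}\frac1n\log_a M_q(n),$$
where the infimum is over weights of level $n$.

**Proposition.** *For every integer $q\ge0$, we have $p(q+1)\le p(q)+s-1$.*

*Proof.* Fix $n$ and a weight $w$ of level $n$. For large $k$, we build a weight $W$ of level $kn$.

**Step 1: gain one moment for a single slope.** For $t\in\mathbb T$ and $Q\in\mathcal Q_n$, put
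$$w_t(Q)=\Big(\frac{w(Q)^q}{d_t(Q)}\Big)^{1/(q+1)}\le\frac{q\,w(Q)+1/d_t(Q)}{q+1},$$
where the inequality is AM–GM. Let $L$ be a $t$-line. Every $Q\in\mathcal Q_n(L)$ has $d_t(Q)\ge\#\mathcal Q_n(L)$. So both $w$ and $1/d_t$ have sum at most $1$ over $\mathcal Q_n(L)$. Hence
$$\sum_{Q\in\mathcal Q_n(L)}w_t(Q)\le1\qquad\text{for every } t\text{-line }L. \tag{2}$$
The next moment of $w_t$ is the positive step function
$$S(t)=\sum_{Q\in\mathcal Q_n}w_t(Q)^{-(q+1)}=\sum_{Q\in\mathcal Q_n}w(Q)^{-q}\,d_t(Q).$$
Because $w$ does not depend on $t$, Lemma 2 gives
$$\int S\le Ka^{n(s-1)}\sum_{Q\in\mathcal Q_n}w(Q)^{-q}. \tag{3}$$

**Step 2: multiply along $k$ scales.** Put $t_j=t-jnu\bmod1$. By the zoom rule, each $R\in\mathcal Q_{kn}(t)$ has an *address* $(Q_0,\dots,Q_{k-1})$ with $Q_j\in\mathcal Q_n(t_j)$. Here $Q_0$ is the member of $\mathcal Q_n(t)$ containing $R$. If $k>1$, the remaining entries are the address of $\varphi_{Q_0}(R)\in\mathcal Q_{(k-1)n}(t_1)$. The address determines $R$. Define
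$$W_t(R)=\prod_{j<k}w_{t_j}(Q_j),\qquad R\in\mathcal Q_{kn}(t).$$

Let $L$ be a $t$-line and $R\in\mathcal Q_{kn}(L)$. Then $Q_j\in\mathcal Q_n(L_j)$, where $L_0=L$ and $L_{j+1}=\varphi_{Q_j}L_j$. The line $L_j$ is a $t_j$-line determined by $L$ and $Q_0,\dots,Q_{j-1}$. Sum over $Q_{k-1}$ first, then over $Q_{k-2}$, and so on, using (2) each time. This gives
$$\sum_{R\in\mathcal Q_{kn}(L)}W_t(R)\le1\qquad\text{for every } t\text{-line }L. \tag{4}$$

Since $nu$ is irrational, AM–GM and Weyl's theorem give, for all large $k$ and simultaneously for all $t$,
$$\sum_{R\in\mathcal Q_{kn}(t)}W_t(R)^{-(q+1)}\le\prod_{j<k}S(t_j)\le\Big(\frac1k\sum_{j<k}S(t_j)\Big)^k\le\Big(2\int S\Big)^k. \tag{5}$$

**Step 3: remove the dependence on the slope.** Choose a nonempty finite set $F\subset\mathbb T$ such that $m_n(t)$ and all the numbers $d_t(Q)$, $Q\in\mathcal Q_n$, are constant on each arc of $\mathbb T\setminus F$. The set $F$ does not depend on $k$.

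The function $W_t$, including its domain, is determined by the integers $m_n(t_j)$ and the functions $d_{t_j}$ for $j<k$. So it does not change as $t$ moves within an arc of the complement of $\bigcup_{j<k}(F+jnu)$. Counting these arcs and their endpoints, we find *at most $2k\,\#F$ distinct functions $W_t$*.

For $R\in\mathcal Q_{kn}$, put
$$W(R)=\min\{W_t(R):\ t\in\mathbb T,\ R\in\mathcal Q_{kn}(t)\}>0 .$$
By (4), $W$ is a weight of level $kn$. At each cell, $W$ agrees with one of the distinct functions $W_t$. Adding (5) over these functions gives
$$M_{q+1}(kn)\le\sum_{R\in\mathcal Q_{kn}}W(R)^{-(q+1)}\le 2k\,\#F\,\Big(2\int S\Big)^k .$$

Let $k\to\infty$, with $n$ and $w$ fixed. We obtain $p(q+1)\le\frac1n\log_a\big(2\int S\big)$. Insert (3) and take the infimum over $w$:
$$p(q+1)\le\frac{\log_a(2K)}n+(s-1)+\frac1n\log_aM_q(n).$$
This holds for every $n$. Taking the lower limit as $n\to\infty$ completes the proof. ∎

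## 4. Proof of the theorem

Let $N(n)$ be the maximum of $\#\mathcal Q_n(L)$ over all lines $L$ with slope in $[1,b)$. The zoom rule gives $N(n+n')\le N(n)N(n')$. By Fekete's lemma, the limit $\gamma=\lim_n\frac1n\log_aN(n)$ exists.

On a line with $N(n)$ cells, any weight is at most $1/N(n)$ at one of those cells. Hence $N(n)^q\le M_q(n)$, and so $q\gamma\le p(q)$. Also $M_0(n)=\#\mathcal Q_n=O(a^{2n})$, so $p(0)\le2$. The Proposition now gives
$$q\gamma\le p(q)\le 2+q(s-1)\qquad\text{for all integers } q\ge1 .$$
Letting $q\to\infty$ shows that $\gamma\le s-1<\sigma$. Thus $N(n)=O(a^{n\sigma})$. The cells of $\mathcal Q_n(L)$ cover $C\cap L$ and have diameter $O(a^{-n})$. This proves the covering bound, uniformly for slopes in $[1,b)$.

Next let $L$ have any slope $\lambda>0$. Choose integers $n,m\ge0$ with $\lambda a^{-n}b^m\in[1,b)$. They can be kept bounded when $\lambda$ ranges over a compact subset of $(0,\infty)$. For each of the $a^nb^m$ grid rectangles $Q$ of size $a^{-n}\times b^{-m}$, the line $\varphi_QL$ has slope in $[1,b)$, and
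$$C\cap L\cap Q\subset\varphi_Q^{-1}(C\cap\varphi_QL).$$
Since $\varphi_Q^{-1}$ does not increase distances, the covering bound follows for $L$.

For negative slopes, replace $A$ by $1-A$. This set is compact, has the same dimension as $A$, and still satisfies (1), so the same argument applies.

The covering bound gives $\dim(C\cap L)\le\overline{\dim}_{\mathrm B}(C\cap L)\le\sigma$. Since $\sigma>\max\{\dim C,1\}-1$ was arbitrary, the theorem follows. ∎
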